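\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\br}{\,\vert\,}
\newcommand{\rd}[1]{\textcolor{red}{#1}}
\newcommand{\bl}[1]{\textcolor{blue}{#1}}

\title[Inversions along diagonals]{Inversions along the diagonals of Gog triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biane and Cheballah constructed a bijection between left Gog and GOGAm trapezoids with at most two diagonals, and determined the possible numbers of inversions and coinversions of a Gog triangle, together with the extremal triangles. We give short direct proofs of both results. The bijection becomes a cyclic shift of some letters of a word. The restrictions on inversions and coinversions, and the uniqueness of the extremal triangles, follow from a single estimate on the entries.
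\end{abstract}

\maketitle

\section{Introduction}

Gog and Magog triangles encode, respectively, alternating sign matrices and totally symmetric self-complementary plane partitions, and the Gog-Magog problem asks for an explicit bijection between them. Zeilberger \cite{Z} showed that the two families are equinumerous, and that this remains true for the right trapezoids obtained by keeping only $k$ diagonals. For $k=2$ a bijection was found by Cheballah and Biane \cite{CB}, who replaced Magog triangles by their images under the Sch\"utzenberger involution, the GOGAm triangles. Bettinelli \cite{Be} later gave a simpler bijection for these right trapezoids.

The paper \cite{BC} of Biane and Cheballah has two principal results. The first, which also appears in \cite{BC2}, is a bijection between \emph{left} Gog and GOGAm trapezoids with one or two diagonals. Left GOGAm trapezoids are not covered by \cite{Z,CB,Be}. The bijection is given by two iterative algorithms, one in each direction, and the verification of the second is left to the reader. The other result, Theorem 11.3 of \cite{BC}, says which numbers of inversions and coinversions occur in Gog triangles of size $n$, and that each extremal pair occurs only once. Its proof introduces a projection and two standardization maps, follows both statistics through these maps, and then runs two inductions on $n$, one for the bounds and one for uniqueness.

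Here we prove both results in full, with no iterative algorithm and no induction on $n$. For the first, we write a trapezoid as a word. The Gog and GOGAm conditions then become the same list of inequalities, once certain letters have been shifted cyclically by one place. For the second, we bound each entry from below using the inversions on one diagonal through it, and from above using the coinversions on the other. Comparing the bounds gives the restrictions, and in the extremal case the bounds determine the entry. The only result we quote is the description of GOGAm triangles by inequalities from \cite{CB}. It is also the starting point of \cite{BC}, and is needed only for the first result.

Two constructions below are due in substance to Biane and Cheballah. The cyclic shift is a closed form of their bijection (Remark \ref{same}), and the triangles of Section \ref{existence} carry out their suggestion of deforming an extremal triangle from its west and east sides. Later accounts of the subject are \cite{BC3,Bi}. We have not consulted the full text of these two, so our comparisons are with \cite{BC,BC2}. We know of no other proof of either result.

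Section 2 fixes the notation and Section 3 states the two theorems. The bijection is treated in Section 4, and inversions and coinversions in Section 5. These last two sections can be read independently.

\section{Basic definitions}

\subsection{Gelfand-Tsetlin triangles}
A Gelfand-Tsetlin triangle of size $n$ is an array $(X_{i,j})_{n\geq i\geq j\geq 1}$ of positive integers with $X_{i+1,j}\leq X_{i,j}\leq X_{i+1,j+1}$, drawn with row $n$ on top. We shall label an entry by the two diagonals through it, and put
$$X[a,b]=X_{n-b+a,\,a},\qquad 1\leq a\leq b\leq n.$$
Thus $a$ numbers the NW-SE diagonals and $b$ the SW-NE diagonals. For $n=3$ the array reads
$$\begin{matrix}
X[1,1]&&X[2,2]&&X[3,3]\\
&X[1,2]&&X[2,3]&\\
&&X[1,3]&&
\end{matrix}$$
The bottom entry is $X[1,n]$. The $\binom n2$ positions $[a,b]$ with $a<b$, that is, those below the top row, will be called \emph{cells}. The defining inequalities compare each cell with its NW and NE neighbours:
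\begin{equation}\label{GT}
X[a,b-1]\leq X[a,b]\leq X[a+1,b].
\end{equation}

\begin{definition}
The cell $[a,b]$ is an inversion if the first inequality in \eqref{GT} is an equality, and a coinversion if the second one is.
\end{definition}

\subsection{Gog triangles}
\begin{definition}
A Gog triangle is a Gelfand-Tsetlin triangle with strictly increasing rows and with top row $X[a,a]=a$.
\end{definition}

Any two adjacent entries of a row are the outer terms of \eqref{GT} for some cell. So the rows are strictly increasing if and only if \emph{no cell is both an inversion and a coinversion}. Following the two diagonals through an entry up to the top row, we also see that a Gog triangle satisfies
\begin{equation}\label{trivial}
a\leq X[a,b]\leq b.
\end{equation}

\subsection{GOGAm triangles}
A Magog triangle is a Gelfand-Tsetlin triangle with $X_{j,j}\leq j$ for all $j$. A GOGAm triangle is the image of a Magog triangle under the Sch\"utzenberger involution. We use only the following description, which serves as the definition in \cite{BC2}.

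\begin{prop}[Cheballah and Biane \cite{CB}]
A Gelfand-Tsetlin triangle of size $n$ is a GOGAm triangle if and only if
\begin{equation}\label{GOGAm}
X[a_k,k]+\sum_{b=k+1}^{n}\bigl(X[a_b,b]-X[a_{b-1},b]\bigr)\leq k
\end{equation}
whenever $1\leq k\leq n$ and $1\leq a_k<a_{k+1}<\dots<a_n\leq n$.
\end{prop}

Our $a_b$ is the index $j_{n-b}$ of \cite{CB}. Only $a_n=n$ is considered there, which makes no difference, since the left side is weakly increasing in $a_n$. Note that every term of the sum is nonnegative, by \eqref{GT}.

\subsection{Left trapezoids}
\begin{definition}
For $k\leq n$, an $(n,k)$ left Gog (resp.\ GOGAm) trapezoid is an array $(X[a,b])_{a\leq k}$ which extends to a Gog (resp.\ GOGAm) triangle of size $n$.
\end{definition}

\section{Results}

Both theorems are due to Biane and Cheballah \cite[Section 9 and Theorem 11.3]{BC}.

\begin{theorem}\label{bijection}
The $(n,1)$ left Gog and GOGAm trapezoids are the same. There is an explicit bijection between $(n,2)$ left Gog and GOGAm trapezoids which preserves the bottom entry and the number of inversions on the leftmost diagonal.
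\end{theorem}

\begin{theorem}\label{diamond}
A Gog triangle of size $n$ with $l$ inversions and $m$ coinversions exists if and only if, for some $k\in\{0,\dots,n-1\}$,
\begin{equation}\label{region}
l\geq\binom{k+1}{2},\qquad m\geq\binom{n-k}{2},\qquad l+m\leq\binom n2.
\end{equation}
When $l=\binom{k+1}2$ and $m=\binom{n-k}2$ there is exactly one such triangle, and its bottom entry is $n-k$.
\end{theorem}

\section{The bijection between left Gog and GOGAm trapezoids}

The case $n=1$ is trivial, so let $n\geq2$.

\subsection{Characterization of the trapezoids}
Write the two leftmost diagonals as $u_b=X[1,b]$ and $v_b=X[2,b]$. The next lemma is a form of the characterizations used in \cite{BC}; we prove it directly.

\begin{lemma}\label{char}
Let $u_1\leq\dots\leq u_n$ and $v_2\leq\dots\leq v_n$ be positive integers. They form an $(n,2)$ left Gog (resp.\ GOGAm) trapezoid if and only if
\begin{equation}\label{common}
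u_b\leq v_b\leq b\qquad(2\leq b\leq n),
\end{equation}
with the first (resp.\ second) inequality strict whenever $u_{b-1}=u_b$. In both cases $u_1=1$.
\end{lemma}

\begin{proof}
Either condition gives $u_1\leq u_2\leq v_2\leq 2$ with some inequality strict, so $u_1=1$.

In the Gog case the condition amounts to \eqref{common} together with $u_{b-1}<v_b$. It is necessary by \eqref{GT}, \eqref{trivial} and the strictness of rows. If it holds, then $v_2=2$, and putting $X[a,b]=b$ for $a\geq 3$ gives a Gog triangle.

In the GOGAm case the condition amounts to \eqref{common} together with
\begin{equation}\label{second}
u_{b-1}+v_b-u_b\leq b-1\qquad(2\leq b\leq n).
\end{equation}
In \eqref{GOGAm}, take $k=b$ and $(a_k,a_{k+1},\dots)=(2,3,\dots)$, and then $k=b-1$ and $(a_k,a_{k+1},\dots)=(1,2,\dots)$. Discarding nonnegative terms gives $v_b\leq b$ and \eqref{second}, so the condition is necessary. If it holds, put $X[a,b]=v_b$ for $a\geq2$. This is a Gelfand-Tsetlin triangle. The left side of \eqref{GOGAm} equals $v_k$ if $a_k\geq2$. If $a_k=1$, it equals $u_k+v_{k+1}-u_{k+1}$ for $k<n$, and $u_n$ for $k=n$. In every case it is at most $k$.
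\end{proof}

\subsection{$(n,1)$ left trapezoids}
By Lemma \ref{char}, the leftmost diagonal of a triangle of either kind is weakly increasing and satisfies $u_b\leq b$. Every such sequence of positive integers occurs in both families: take $v_b=b$ for Gog, and $v_b=u_b$ for GOGAm. This proves the first assertion of Theorem \ref{bijection}.

\subsection{$(n,2)$ left trapezoids}
\subsubsection{Words}
By a \emph{word} we mean a sequence of $n-1$ nonnegative integers and $n-1$ bars. Let $u,v$ be weakly increasing sequences as above, with $u_1=1$ and $v_n\leq n$. Write down the differences $d_b=u_b-u_{b-1}$ for $b=2,\dots,n$, and insert $n-1$ bars so that exactly $v_b-1$ of them precede $d_b$. This is a bijection between such pairs $(u,v)$ and words. The bars and the zeros of a word will be called its \emph{marks}.

Read a word as a path in the $(x,y)$-plane starting at the origin, in which a bar is the step $(1,-1)$ and a number $d$ is the step $(-d,1)$. The path ends on the line $y=0$, and its position just after $d_b$ is
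\begin{equation}\label{position}
(v_b-u_b,\ b-v_b).
\end{equation}
We compare points coordinatewise.

\begin{lemma}\label{words}
A word encodes a Gog trapezoid if and only if its path ends with $x\geq0$ and
$$(x,y)\geq(1,-1)\quad\text{just after each mark.}$$
It encodes a GOGAm trapezoid if and only if its path ends with $x\geq0$ and
$$(x,y)\geq(0,0)\quad\text{just before each mark.}$$
\end{lemma}

\begin{proof}
By \eqref{position}, condition \eqref{common} says that $x\geq0$ just after each number and $y\geq-1$ just before each number. Now $x$ starts at $0$ and only numbers lower it, while $y$ ends at $0$ and only numbers raise it. Hence \eqref{common} is equivalent to
\begin{equation}\label{quadrant}
(x,y)\geq(0,-1)\quad\text{along the whole path.}
\end{equation}
By Lemma \ref{char}, the Gog words are those satisfying \eqref{quadrant} with $x\geq1$ just after each zero, and the GOGAm words are those satisfying \eqref{quadrant} with $y\geq0$ just before each zero. Under \eqref{quadrant} both of these extra inequalities hold automatically at a bar, which is the step $(1,-1)$. So the stated conditions are necessary.

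Conversely, either stated condition gives $x\geq0$ just before each bar and at the end, and $y\geq-1$ just after each bar and at the start. Only bars raise $x$ and only bars lower $y$, so \eqref{quadrant} follows. The extra inequality at the zeros is part of the hypothesis.
\end{proof}

\subsubsection{Proof of Theorem \ref{bijection}}
Apply Lemma \ref{words} to the first mark. It shows that a Gog word begins with a bar, and that a GOGAm word begins with a mark. Moreover the last mark of a GOGAm word is a bar, since otherwise the path would end with $y>0$.

Now \emph{leave the positive numbers where they are, and shift the marks cyclically one place to the left}:
\begin{equation}\label{shift}
\br H_1\,e_1\,H_2\,e_2\cdots H_p\,e_p\,H_{p+1}
\quad\longmapsto\quad
e_1\,H_1\,e_2\,H_2\cdots e_p\,H_p\br H_{p+1}.
\end{equation}
Here $p\geq0$, the $e_i$ are marks, and the $H_i$ are possibly empty strings of positive numbers. This is a bijection from the words which begin with a bar to the words which begin with a mark and whose last mark is a bar. Its inverse is the shift to the right.

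For $0\leq i\leq p$, let $z_i$ be the sum of the steps in $H_1,e_1,\dots,H_i,e_i$, so that $z_0=(0,0)$. On the left of \eqref{shift}, the positions just after the marks are the points $(1,-1)+z_i$. On the right, the positions just before the marks are the points $z_i$. The two paths have the same endpoint. By Lemma \ref{words}, the left word is Gog if and only if the right word is GOGAm.

Finally, the bottom entry $u_n$ is one more than the sum of the numbers in the word, and the inversions on the leftmost diagonal correspond to the zeros. Both statistics are unchanged when the letters are permuted. \qed

\subsection{An example}
The $(7,2)$ Gog trapezoid used as an example in \cite{BC} is transformed as follows.
$$\begin{array}{l|c|c|c}
&u&v&\text{word}\\ \hline
\text{Gog}&1,1,1,2,3,3,3&2,2,4,4,4,4&\br0\,0\br\br\mathbf{1\,1}\,0\,0\br\br\br\\
\text{GOGAm}&1,1,1,1,2,3,3&1,1,3,3,3,3&0\,0\br\br0\,\mathbf{1\,1}\,0\br\br\br\br
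\end{array}$$

\begin{remark}\label{same}
In terms of words, the algorithm of \cite{BC} visits the zeros from left to right, and each of its steps replaces a factor $\br H\,0$ by $0\,H\br$, where $H$ is a string of positive numbers. In the sequence of marks, every bar thus moves past the run of zeros that follows it. The total effect is \eqref{shift}, so the two bijections agree.
\end{remark}

\section{The numbers of inversions and coinversions}

We now prove Theorem \ref{diamond}.

\subsection{Existence}\label{existence}
Assume \eqref{region} and put $t=k+1$. List the cells $[a,b]$ in three groups, each in lexicographic order: first the $\binom{k+1}2$ cells with $b\leq t$, then those with $a<t<b$, and last the $\binom{n-k}2$ cells with $a\geq t$. Increasing $a$ or $b$ moves a cell later in the list. (As the groups are disjoint, the pair $l=\binom{k+1}2$, $m=\binom{n-k}2$ does satisfy \eqref{region}.)

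Colour the first $l$ cells red, the last $m$ blue, and the others white. By \eqref{region} this is possible, and every white cell has $a<t<b$. Put $X[a,a]=a$ and
$$X[a,b]=\begin{cases}
a&\text{if $[a,b]$ is red,}\\
a+b-t&\text{if $[a,b]$ is white,}\\
b&\text{if $[a,b]$ is blue.}
\end{cases}$$
Then $a\leq X[a,b]\leq b$ everywhere. Compare a cell $[a,b]$ with its two upper neighbours.
\begin{itemize}
\item If it is red, then $[a,b-1]$ is red or in the top row, so
$$X[a,b-1]=a=X[a,b]<X[a+1,b].$$
\item If it is blue, then $[a+1,b]$ is blue or in the top row, so
$$X[a,b-1]<X[a,b]=b=X[a+1,b].$$
\item If it is white, then $[a,b-1]$ is not blue and $[a+1,b]$ is not red. Thus $X[a,b-1]\in\{a,\,a+b-t-1\}$ and $X[a+1,b]\in\{b,\,a+b-t+1\}$. Since $a<t<b$,
$$X[a,b-1]<X[a,b]<X[a+1,b].$$
\end{itemize}
Hence $X$ is a Gog triangle, its inversions are the $l$ red cells, and its coinversions are the $m$ blue cells.

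For $n=6$, $k=3$, $l=9$ and $m=5$ we recover an example from \cite{BC}:
$$\begin{array}{ccccccccccc}
1&&2&&3&&4&&5&&6\\
&\rd1&&\rd2&&\rd3&&\bl5&&\bl6&\\
&&\rd1&&\rd2&&\bl5&&\bl6&&\\
&&&\rd1&&\rd2&&\bl6&&&\\
&&&&\rd1&&4&&&&\\
&&&&&\rd1&&&&&
\end{array}$$

\subsection{Necessity}
Let $X$ be a Gog triangle of size $n$ with $l$ inversions and $m$ coinversions. No cell is of both kinds, so $l+m\leq\binom n2$. Let $\mu_a$ be the number of inversions of the form $[a,\cdot\,]$, and $\nu_b$ the number of coinversions of the form $[\,\cdot,b]$.

Walk down a diagonal from $X[a,a]=a$ to $X[a,b]$. Each of the $b-a$ steps raises the entry by at least $1$, except for at most $\mu_a$ steps which leave it unchanged. Likewise, each of the $b-a$ steps from $X[b,b]=b$ down to $X[a,b]$ lowers the entry by at least $1$, except for at most $\nu_b$ steps which leave it unchanged. Therefore
\begin{equation}\label{key}
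\boxed{\,b-\mu_a\leq X[a,b]\leq a+\nu_b\,}\qquad(a\leq b).
\end{equation}
In particular $b-\nu_b\leq a+\mu_a$ for $a\leq b$, and this is trivially true for $a>b$ as well. Put $t=\min_a(a+\mu_a)$. Then $1\leq t\leq n$, because $\mu_n=0$, and $b-\nu_b\leq t\leq a+\mu_a$ for all $a$ and $b$. Thus
\begin{equation}\label{diagonals}
\mu_a\geq\max(t-a,0),\qquad \nu_b\geq\max(b-t,0).
\end{equation}
Summing over $a$ and over $b$ gives
\begin{equation}\label{sums}
l\geq\binom t2,\qquad m\geq\binom{n-t+1}2.
\end{equation}
So \eqref{region} holds with $k=t-1$.

\subsection{Uniqueness}
Suppose in addition that $l=\binom{k+1}2$ and $m=\binom{n-k}2$ for some $k\in\{0,\dots,n-1\}$. Since $\binom r2$ is strictly increasing for $r\geq1$, the two inequalities \eqref{sums} give $t\leq k+1$ and $t\geq k+1$. So $t=k+1$, equality holds in \eqref{sums}, and hence equality holds throughout \eqref{diagonals}. Now \eqref{key} and \eqref{trivial} determine every entry:
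$$X[a,b]=\begin{cases}
a&\text{if $b\leq t$, because $\nu_b=0$,}\\
b&\text{if $a\geq t$, because $\mu_a=0$,}\\
a+b-t&\text{if $a\leq t\leq b$, because both bounds in \eqref{key} equal $a+b-t$.}
\end{cases}$$
Thus $X$ is unique, and its bottom entry is $X[1,n]=n+1-t=n-k$. This completes the proof of Theorem \ref{diamond}. \qed

\end{document}
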